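\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cz}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\DD}{\mathsf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fd}{\mathsf{fd}}
\newcommand{\lf}{\mathsf{lf}}
\newcommand{\HP}{H_{\cp}}
\newcommand{\KP}{K_{\cp}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
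\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}

\begin{document}

\title[Reduction at arbitrary presilting objects]{Calabi--Yau reduction at arbitrary presilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Yang proved that passing to the cluster category turns silting reduction into Calabi--Yau reduction, provided one reduces at a part of a silting subcategory. We remove this proviso for Calabi--Yau dg algebras: the Calabi--Yau reduction at any presilting object is recovered from the dg quotient by that object. We also give a necessary and sufficient condition for the equivalence to hold in its original form. The condition is strictly weaker than the existence of a silting complement, and it can fail, because a presilting complex can have more summands than there are simple modules. Finally, we disprove the liftability conjecture of Hanihara and Iyama.
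\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Silting objects and cluster-tilting objects are distinguished generators of derived categories and of Calabi--Yau categories. Each of the two theories has a way of deleting a rigid object so as to obtain a smaller triangulated category, and many inductive arguments depend on it. For a presilting subcategory $\cp$ of a triangulated category $\ct$, this is the \emph{silting reduction} $\cu=\ct/\thick\cp$ of \cite{AI}. Iyama and Yang \cite{IY} identified it with a subfactor of $\ct$; see \cite{IY2,Bo} for extensions. For a $d$-rigid subcategory $\cp$ of a $d$-Calabi--Yau category $\cc$, it is the \emph{Calabi--Yau reduction} $\cc_\cp$ of \cite{IYo}.

Our subject is the theorem which links the two. Let $d\ge2$, let $(\ct,\ct^\fd,\cm)$ be a $(d+1)$-Calabi--Yau triple, and let $\cc=\ct/\ct^\fd$ be its cluster category \cite{Am,Gu,IY}. If $\cp$ is a functorially finite subcategory \emph{of the silting subcategory $\cm$}, then \cite[Theorem 5.15]{IY} gives a triangle equivalence
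\begin{equation}\label{old}
\cu/\cu^\fd\simeq\cc_\cp,\qquad\text{where }\cu^\fd=\ct^\fd\cap(\thick\cp)^\perp.
\end{equation}
The case of Ginzburg dg algebras goes back to Keller \cite[Section 7]{Ke}. Wu \cite{Wu} extended \eqref{old} to relative cluster categories and Higgs categories, again for a part of a silting subcategory.

Both sides of \eqref{old} make sense for any presilting object, and it is now known that presilting objects need not have silting complements \cite{LZ,Ka,ChT}. The proof in \cite{IY} does not apply to such objects, since it compares the cluster-tilting subcategories which $\cm$ induces on the two sides. Our first result covers all of them. For a dg algebra $B$, let $\DD_\lf(B)$ be the derived category of dg modules with finite-dimensional cohomology in each degree, and let $\DD^+_\lf(B)$ consist of those whose cohomology is bounded below. If $B\in\DD_\lf(B)$, we put
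\[
\cc^+(B):=\thick(B)\subset\DD_\lf(B)/\DD^+_\lf(B).
\]
For the dg algebras $\Gamma$ below, $\cc^+(\Gamma)$ is the usual cluster category $\cc(\Gamma)=\per\Gamma/\DD_\fd(\Gamma)$.

\begin{theorem}[Theorem \ref{dg}]\label{A}
Let $\Gamma$ be a smooth bimodule $(d+1)$-Calabi--Yau dg algebra with $H^{>0}\Gamma=0$ and $\dim H^0\Gamma<\infty$. Let $P\in\per\Gamma$ be any presilting object and $B$ the dg quotient of $\Gamma$ by $P$. Then there is a triangle equivalence
\[
\cc^+(B)\simeq\cc(\Gamma)_{\add P}.
\]
\end{theorem}

Thus the Calabi--Yau reduction is always determined by the silting reduction with its dg enhancement. The idea of replacing the quotient by finite-dimensional modules with a category `at infinity' appears, in a different form, in \cite{E1,GGV}.

We deduce Theorem \ref{A} from a criterion for \eqref{old} itself.

\begin{theorem}[Theorem \ref{criterion} and Proposition \ref{triples}]\label{B}
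Let $(\ct,\ct^\fd,\cm)$ be a $(d+1)$-Calabi--Yau triple. Let $\cp=\add\cp$ be a functorially finite presilting subcategory of $\ct$ contained in $\cm[-a]*\cdots*\cm[a]$ for some $a\ge0$. There is a canonical triangle functor $F\colon\cu/\cu^\fd\to\cc_\cp$, which reflects isomorphisms. It is an equivalence if and only if
\[
\ct=\cp[<\!0]^\perp*\bigl(\ct^\fd\cap\cp[\ge\!0]^\perp\bigr).
\]
\end{theorem}

For $\cp\subset\cm$ the condition is immediate, and we recover \eqref{old}. We prove the criterion for a general thick subcategory in place of $\ct^\fd$, assuming only approximation and vanishing conditions. It needs no base field, duality or silting subcategory. This generality is what allows us to apply it to a category of unbounded dg modules in the proof of Theorem \ref{A}.

The next result shows that Theorem \ref{B} gives new cases of \eqref{old}, and that Theorem \ref{A} applies where the canonical functor $F$ is not an equivalence.

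\begin{theorem}[Example \ref{phantom}, Theorem \ref{many} and Corollary \ref{fails}]\label{C}\
\begin{itemize}
\item[(a)] For $d\gg0$, there are $\Gamma$ and $P$ as in Theorem \ref{A} such that $F$ is an equivalence although $P$ is not a summand of a silting object.
\item[(b)] Over any field and for any $n$, there is a finite-dimensional algebra with an acyclic quiver on $27$ vertices which has a perfect presilting complex with at least $n$ non-isomorphic indecomposable summands.
\item[(c)] For $d\gg0$, there are $\Gamma$ and $P$ as in Theorem \ref{A} such that $F$ is not an equivalence.
\end{itemize}
\end{theorem}

We know of no earlier example of a perfect presilting complex with more summands than there are simple modules.

It remains to ask whether every $d$-rigid object of $\cc(\Gamma)$ comes from a presilting object. For cluster-tilting objects, a strong form of this was conjectured in \cite[Conjecture 5.14]{IY}. Hanihara and Iyama \cite{HI} disproved the strong form. They conjectured in its place that $\Gamma$ is always \emph{liftable}, that is, that every $d$-cluster-tilting object is the image of some silting object. This is false as well.

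\begin{theorem}[Theorem \ref{nonlift}]\label{D}
Assume that the base field contains a square root of $-1$, and let $d\ge7$ with $d\equiv3\pmod 4$. There is $\Gamma$ as in Theorem \ref{A} such that $\cc(\Gamma)$ has a $d$-cluster-tilting object which is not the image of any presilting object.
\end{theorem}

We do not decide liftability for the other values $d\ge3$, nor whether $F$ is always fully faithful.

\section{Preliminaries}

This section collects our conventions and the results of \cite{IYo,IY} on which we build. The integer $d\ge2$ is fixed.

\subsection{Notation}\label{notation}
Subcategories are full, and modules are right modules. We write $\mathcal X*\mathcal Y$ for the class of objects $Z$ occurring in a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The ideal of morphisms factoring through $\cp$ is $[\cp]$. The \emph{cocone} of a morphism is its cone shifted by $[-1]$. In a Krull--Schmidt category, $|X|$ is the number of isomorphism classes of indecomposable summands of $X$. Algebras are defined over a field $k$, and $D=\Hom_k(-,k)$.

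For a dg algebra $A$, the subcategories $\per A$ and $\DD_\fd(A)$ of the derived category $\DD(A)$ consist of the perfect modules and of the modules with finite-dimensional total cohomology. The essentially small categories $\DD_\lf(A)$ and $\DD^+_\lf(A)$ were defined above. If $H^{>0}A=0$, we use the standard t-structure $(\DD^{\le0},\DD^{\ge0})$ and its truncations $\sigma^{\le n}$, $\sigma^{>n}$. If moreover $A\in\DD_\lf(A)$, then any $X\in\DD_\lf(A)$ which is bounded above can be \emph{approximated by perfect modules}: for each $n$, there is a morphism to $X$ with perfect source and cone in $\DD^{\le-n}$. One obtains it by repeatedly killing the top cohomology.

\subsection{Mutation pairs and silting reduction}\label{silting}
Let $\cp\subset\cz$ be additive subcategories of a triangulated category, with $\cz$ closed under extensions. Assume that $\Hom(\cp,\cz[1])=0=\Hom(\cz,\cp[1])$. Assume also that each object of $\cz$ has a left $\cp$-approximation with cone in $\cz$ and a right $\cp$-approximation with cocone in $\cz$. Then $(\cz,\cz)$ is a \emph{$\cp$-mutation pair}, and $\cz/[\cp]$ is triangulated \cite[Theorem 4.2]{IYo}. Its shift $\langle1\rangle$ is given by triangles
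\begin{equation}\label{shift}
Y\to P_Y\to Y\langle1\rangle\xrightarrow{\ \delta\ }Y[1]\qquad(P_Y\in\cp,\ Y\langle1\rangle\in\cz).
\end{equation}
Its triangles arise from the ambient triangles with three terms in $\cz$, by lifting the connecting morphism along $\delta$.

Let $\cp=\add\cp$ be a \emph{presilting} subcategory of $\ct$, that is, $\Hom_\ct(\cp,\cp[>\!0])=0$. It is \emph{silting} if $\cs:=\thick\cp$ equals $\ct$. Let $\cs_{\le\ell}$ and $\cs_{\ge\ell}$ be the extension closures of the $\cp[i]$ with $i\ge-\ell$ and with $i\le-\ell$, respectively. For $X\in\ct$, consider the functors on $\cp$
\[
\HP^i(X):=\Hom_\ct(-,X[i]),\qquad \KP^i(X):=\Hom_\ct(X,-[i]).
\]
We put $\cu:=\ct/\cs$ and
\[
\cz:=\{X\in\ct\mid\HP^{>0}(X)=0=\KP^{>0}(X)\}.
\]

\begin{theorem}[{\cite[Proposition 3.2, proof of Lemma 3.3, Theorem 3.6]{IY}}]\label{IY}
Assume
\begin{itemize}
\item[(R1)] $\cp$ is functorially finite in $\ct$, and each $X\in\ct$ satisfies $\HP^i(X)=0=\KP^i(X)$ for $i\gg0$.
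\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] Each $X\in\ct$ has a triangle $X'\to X\to S\to X'[1]$ with $\KP^{>0}(X')=0$ and $S\in\cs_{\le-1}$.
\item[(b)] If $\KP^{>0}(X)=0$, there is a triangle $S\to X\to Y\to S[1]$ with $S\in\cs_{\ge1}$ and $Y\in\cz$.
\item[(c)] $(\cz,\cz)$ is a $\cp$-mutation pair, and the natural functor $\cz/[\cp]\to\cu$ is a triangle equivalence.
\end{itemize}
\end{theorem}

\subsection{Calabi--Yau triples}\label{cy}
A \emph{$(d+1)$-Calabi--Yau triple} \cite[Section 5.1]{IY} consists of a Hom-finite Krull--Schmidt triangulated $k$-category $\ct$, a thick subcategory $\ct^\fd$, and a silting subcategory $\cm=\add\cm$ which is a dualizing $k$-variety. They are required to satisfy two conditions.
\begin{itemize}
\item $D\Hom_\ct(W,X)\simeq\Hom_\ct(X,W[d+1])$, functorially in $W\in\ct^\fd$ and $X\in\ct$.
\item $(\cm[<\!0]^\perp,\cm[>\!0]^\perp)$ is a t-structure with $\cm[>\!0]^\perp\subset\ct^\fd$.
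\end{itemize}
By \cite[Theorem 4.10]{IY}, the subcategory $\cm$ is then functorially finite, and $({}^\perp\cm[<\!0],{}^\perp\cm[>\!0])$ is a second t-structure, with ${}^\perp\cm[<\!0]\subset\ct^\fd$. By \cite[Theorems 5.8 and 2.9]{IY}, the category $\ct/\ct^\fd$ is Hom-finite, Krull--Schmidt and $d$-Calabi--Yau, and $\cm$ embeds in it as a $d$-cluster-tilting subcategory.

By a \emph{$(d+1)$-Calabi--Yau dg algebra} we always mean a dg algebra $\Gamma$ satisfying the hypotheses of Theorem \ref{A}. It belongs to $\DD_\lf(\Gamma)$, and $(\per\Gamma,\DD_\fd(\Gamma),\add\Gamma)$ is a $(d+1)$-Calabi--Yau triple \cite{Am,Gu}.

\section{The comparison functor}\label{comparison}

In this section we construct the functor $F$ in an axiomatic setting, and determine when it is fully faithful and when it is an equivalence.

\subsection{Construction and statement of the criterion}
Let $\ct$ be a triangulated category, $\cd$ a thick subcategory, and $\pi\colon\ct\to\cc:=\ct/\cd$ the quotient functor. Let $\cp=\add\cp$ be an idempotent complete presilting subcategory. We assume (R1) and the following conditions.
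\begin{itemize}
\item[(R2)] For $W\in\cd$ and $i\in\Z$, we have $\HP^i(W)=0$ if and only if $\KP^{d+1-i}(W)=0$.
\item[(R3)] Each $X\in\ct$ admits morphisms $X'\to X\to X''$ with cones in $\cd$ such that $\HP^{>0}(X')=0=\KP^{>0}(X'')$.
\end{itemize}
By (R2), we have
\[
\cv:=\cd\cap\cs^\perp=\cd\cap{}^\perp\cs.
\]
The functor $\ct\to\cu$ is bijective on morphisms to and from objects of $\cv$. We therefore regard $\cv$ as a triangulated subcategory of $\cu$.

The following lemma is modelled on \cite[Proposition 5.9]{IY}.

\begin{lemma}\label{homs}\
\begin{itemize}
\item[(a)] If $\KP^{>0}(X)=0$, then $\Hom_\ct(P,X[i])\to\Hom_\cc(P,X[i])$ is bijective for $P\in\cp$ and $i<d$.
\item[(b)] If $\HP^{>0}(X)=0$, then $\Hom_\ct(X,S)\to\Hom_\cc(X,S)$ is bijective for $S\in\cs_{\ge1-d}$.
\item[(c)] For $Y\in\cc$ and $i\in\Z$, we have $\Hom_\cc(\cp,Y[i])=0$ if and only if $\Hom_\cc(Y,\cp[d-i])=0$.
\end{itemize}
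\end{lemma}

\begin{proof}
(a) The target is the filtered colimit of the groups $\Hom_\ct(P,X''[i])$ over all $t\colon X\to X''$ with cone $W\in\cd$. By (R3), those $t$ with $\KP^{>0}(X'')=0$ are cofinal. For such $t$, the exact sequence $\KP^{j-1}(X)\to\KP^j(W)\to\KP^j(X'')$ gives $\KP^{\ge2}(W)=0$. By (R2),
\begin{equation}\label{cone}
\HP^{<d}(W)=0.
\end{equation}
Thus $\HP^i(t)$ is invertible for $i<d$.

(b) Dually, we may restrict to morphisms $X'\to X$ with cone $W\in\cd$ and $\HP^{>0}(X')=0$. Then $\HP^{>0}(W)=0$, so $\KP^{\le d}(W)=0$. Hence $\Hom_\ct(W,S)=0=\Hom_\ct(W,S[1])$, and $\Hom_\ct(X,S)\to\Hom_\ct(X',S)$ is bijective.

(c) Take $n>|i|+d+1$. Applying (R3) to shifts, we find a triangle $X'\to X''\to W\to X'[1]$ with $\pi X''\simeq Y$, $W\in\cd$ and $\HP^{>-n}(X')=0=\KP^{>-n}(X'')$. Parts (a) and (b), applied to $X''[n]$ and $X'[-n]$, give
\begin{align*}
\Hom_\cc(\cp,Y[i])&\simeq\HP^i(X'')\simeq\HP^i(W),\\
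\Hom_\cc(Y,\cp[d-i])&\simeq\KP^{d-i}(X')\simeq\KP^{d+1-i}(W).
\end{align*}
We conclude by (R2).
\end{proof}

In particular, $\pi$ is fully faithful on $\cp$, and we identify $\cp$ with its image. The image is closed under summands, since $\cp$ is idempotent complete. It is \emph{$d$-rigid}, that is, $\Hom_\cc(\cp,\cp[i])=0$ for $0<i<d$. It is functorially finite by (R1), (R3) and Lemma \ref{homs}(a),(b). By part (c), the subcategory
\[
\cz':=\{Y\in\cc\mid\Hom_\cc(\cp,Y[i])=0\text{ for }0<i<d\}
\]
is also defined by the conditions $\Hom_\cc(Y,\cp[i])=0$ for $0<i<d$. The first description shows that $\cz'$ is closed under cocones of right $\cp$-approximations. The second shows that it is closed under cones of left $\cp$-approximations. So $(\cz',\cz')$ is a $\cp$-mutation pair, and we obtain a triangulated category
\[
\cc_\cp:=\cz'/[\cp].
\]
If $\cc$ is $d$-Calabi--Yau, this is the Calabi--Yau reduction of \cite{IYo}.

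By Lemma \ref{homs}(a), we have $\pi(\cz)\subset\cz'$. Hence $\pi$ preserves the triangles \eqref{shift} and induces a triangle functor $\cu\simeq\cz/[\cp]\to\cc_\cp$. This kills $\cv$, and so induces a triangle functor
\[
F\colon\cu/\cv\longrightarrow\cc_\cp.
\]

A \emph{$\cp$-truncation} of $X\in\ct$ is a morphism $t\colon X\to W$ such that $W\in\cd$, $\HP^{\le0}(W)=0$, and $\HP^i(t)$ is invertible for all $i>0$. We require neither uniqueness nor functoriality. Consider the following conditions.
\begin{itemize}
\item[(T)] Every object of $\ct$ has a $\cp$-truncation. Equivalently, $\ct=\cp[<\!0]^\perp*(\cd\cap\cp[\ge\!0]^\perp)$.
\item[(V)] If $X\in\cz$, $W\in\cd$ and $\HP^{<d}(W)=0$, then every morphism $X\to W$ factors through an object of $\cv$.
\end{itemize}

\begin{theorem}\label{criterion}
Assume {\rm(R1)}, {\rm(R2)} and {\rm(R3)}.
\begin{itemize}
\item[(a)] If $X\in\cz$ and $FX=0$, then $X\simeq P\oplus V$ in $\ct$ with $P\in\cp$ and $V\in\cv$. In particular, $F$ reflects isomorphisms.
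\item[(b)] $F$ is fully faithful if and only if {\rm(V)} holds.
\item[(c)] $F$ is an equivalence if and only if {\rm(T)} holds.
\end{itemize}
\end{theorem}

\subsection{Proof of the criterion}
A \emph{$\cv$-isomorphism} is a morphism of $\ct$ with cone in $\cv$. Such morphisms are closed under composition. The source of a $\cv$-isomorphism lies in $\cz$ if its target does.

\begin{lemma}\label{fractions}
Let $X,Y\in\cz$.
\begin{itemize}
\item[(a)] Each morphism $X\to Y$ in $\cu/\cv$ has the form $fs^{-1}$, where $s\colon X_1\to X$ is a $\cv$-isomorphism and $f\in\Hom_\ct(X_1,Y)$.
\item[(b)] A morphism $f\in\Hom_\ct(X,Y)$ vanishes in $\cu/\cv$ if and only if $fs\in[\cp]$ for some $\cv$-isomorphism $s$.
\item[(c)] Each morphism $X\to Y$ in $\cc$ which factors through $\cp$ lifts to a morphism in $\ct$ which factors through $\cp$.
\end{itemize}
\end{lemma}

\begin{proof}
Morphisms in $\cu$ from $X$ to objects of $\cv$ lift to $\ct$. So each morphism to $X$ in $\cu$ with cone in $\cv$ is isomorphic over $X$ to the image of a $\cv$-isomorphism. Now (a) and (b) follow from the calculus of fractions and Theorem \ref{IY}(c). Part (c) follows from Lemma \ref{homs}(a),(b).
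\end{proof}

The existence of truncations already forces the orthogonality expected of a t-structure, modulo $\cv$.

\begin{lemma}\label{vanishing}
Assume {\rm(T)}. Let $f\colon X\to W$ be a morphism with $\HP^{>0}(X)=0$, $W\in\cd$ and $\HP^{\le0}(W)=0$. Then $f$ factors through an object of $\cv$. In particular, {\rm(V)} holds.
\end{lemma}

\begin{proof}
Form a triangle $W[-1]\xrightarrow{u}Y\to X\xrightarrow{f}W$. All the maps $\HP^i(f)$ vanish, so $\HP^i(u)$ is invertible for $i>0$. Let $t\colon Y\to W'$ be a $\cp$-truncation. Then $\HP^i(tu)$ is invertible for $i>0$. It is also invertible for $i\le0$, because its source and target vanish. Thus $tu\colon W[-1]\to W'$ is a $\cv$-isomorphism. Since $tu\circ f[-1]=0$, the morphism $f[-1]$ factors through the cocone of $tu$.
\end{proof}

\begin{lemma}\label{lifting}
Assume {\rm(V)}. Let $X\in\cz$, and let $Y\in\ct$ satisfy $\KP^{>0}(Y)=0$.
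\begin{itemize}
\item[(a)] Each morphism $X\to Y$ in $\cc$ has the form $\pi(f)\pi(s)^{-1}$ with a $\cv$-isomorphism $s$.
\item[(b)] If $f\in\Hom_\ct(X,Y)$ and $\pi(f)=0$, then $f$ factors through $\cv$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write the morphism as $\pi(t)^{-1}\pi(g)$, where $t\colon Y\to Y''$ has cone $W\in\cd$ and $\KP^{>0}(Y'')=0$. By \eqref{cone} and (V), the composite $X\xrightarrow{g}Y''\to W$ factors through a morphism $X\to V$ with $V\in\cv$. Let $s\colon X_1\to X$ be the cocone of the latter. Then $gs=tf$ for some $f$.

(b) We have $tf=0$ for some $t$ as above. So $f$ factors through $W[-1]$, to which (V) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(a) In $\cc$, the object $X$ is isomorphic to some $P\in\cp$. By Lemma \ref{homs}(a), the isomorphism lifts to $s\colon P\to X$, and $\HP^i(s)$ is invertible for $i\le0$. For $i>0$, its source and target vanish. Hence the cone $V$ of $s$ lies in $\cv$. The triangle splits since $\Hom_\ct(V,P[1])=0$.

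(b) Assume (V). Then $F$ is full by Lemma \ref{lifting}(a). Suppose that $f\in\Hom_\ct(X,Y)$, with $X,Y\in\cz$, is killed by $F$. By Lemma \ref{fractions}(c), we can change $f$ by an element of $[\cp]$ so that $\pi(f)=0$. Then $f$ vanishes in $\cu/\cv$ by Lemma \ref{lifting}(b). In view of Lemma \ref{fractions}(a), the functor $F$ is faithful.

Conversely, assume that $F$ is fully faithful, and let $f\colon X\to W$ be as in (V). It suffices to find a $\cv$-isomorphism $s$ with $fs=0$. We are thus free to precompose with $\cv$-isomorphisms, which we call \emph{refining} $X$. By (R2), we have $\KP^{>0}(W[-1])=0$. Theorem \ref{IY}(b) gives, after rotation, a triangle
\[
Y\xrightarrow{\ u\ }S\xrightarrow{\ v\ }W\xrightarrow{\ w\ }Y[1]\qquad(Y\in\cz,\ S\in\cs_{\ge0}).
\]

We first use faithfulness. Since $\KP^1(X)=0$, we have $wf=\delta h$ with $h\colon X\to Y\langle1\rangle$ and $\delta$ as in \eqref{shift}. Now $\pi(\delta h)=0$, so $\pi(h)$ factors through $P_Y$, and $F(h)=0$. By Lemma \ref{fractions}(b), we may refine $X$ so that $h\in[\cp]$. Then $wf=\delta h=0$, since $\HP^1(Y)=0$. Hence $f=vg$ for some $g\colon X\to S$.

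Next we use fullness. The morphism $\pi(u)$ is invertible. By Lemma \ref{fractions}(a),(c), we may refine $X$ so that $\pi(u)^{-1}\pi(g)=\pi(h')$ for some $h'\colon X\to Y$. Lemma \ref{homs}(b) gives $g=uh'$. Therefore $f=vuh'=0$.

(c) Assume (T). By Lemma \ref{vanishing} and (b), only density remains to be shown. Represent an object of $\cz'$ by $X\in\ct$ with $\KP^{>0}(X)=0$. Lemma \ref{homs}(a) gives $\HP^i(X)=0$ for $0<i<d$. Let $X\to W$ be a $\cp$-truncation, with cocone $X_0$. Then $\HP^{>0}(X_0)=0$ and $\HP^{<d}(W)=0$. By (R2), we have $\KP^{\ge2}(W)=0$. The exact sequence $\KP^j(X)\to\KP^j(X_0)\to\KP^{j+1}(W)$ now shows that $X_0\in\cz$. Since $\pi X_0\simeq\pi X$, the functor $F$ is dense.

Conversely, assume that $F$ is an equivalence, so that (V) holds. Let $X\in\ct$. Up to a shift, it suffices to find a morphism $X\to W$ which is invertible on $\HP^{\ge d}$, with $W\in\cd$ and $\HP^{<d}(W)=0$.

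Passing to the cone of a right $\cp[-i]$-approximation kills $\HP^i$ and preserves $\HP^{>i}$. We do this for $i=d-1,\dots,1$ in turn. The result is a morphism $X\to X_1$, invertible on $\HP^{\ge d}$, with $\HP^i(X_1)=0$ for $0<i<d$. By Theorem \ref{IY}(a), there is a triangle
\[
X_2\to X_1\to S\to X_2[1]\qquad(\KP^{>0}(X_2)=0,\ S\in\cs_{\le-1}).
\]
Its first morphism is invertible on $\HP^{>0}$. Thus $\pi X_2\in\cz'$ by Lemma \ref{homs}(a).

Objects which are isomorphic in $\cz'/[\cp]$ become isomorphic in $\cc$ after adding objects of $\cp$. By density of $F$ and Lemma \ref{lifting}(a), there is therefore a morphism $f\colon X_3\to X_2\oplus P$, with $X_3\in\cz$ and $P\in\cp$, which is invertible in $\cc$. Let $W\in\cd$ be its cone. The map $\HP^i(f)$ is invertible for $i<d$ by Lemma \ref{homs}(a), and $\HP^{>0}(X_3)=0$. Hence $\HP^{<d}(W)=0$, and $X_2\to W$ is invertible on $\HP^{\ge d}$. Since $S[-1]\in\cs_{\le0}$, we have $\Hom_\ct(S[-1],W)=0$. So $X_2\to W$ extends to $X_1$, and the composite $X\to X_1\to W$ has the required properties.
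\end{proof}

\subsection{The case of a Calabi--Yau triple}
Let $(\ct,\ct^\fd,\cm)$ be a $(d+1)$-Calabi--Yau triple, and take $\cd=\ct^\fd$. Then $\cv=\cu^\fd$. The following proposition completes the proof of Theorem \ref{B}. It applies to $\add P$ for every presilting object $P$, and to the additive closure of every functorially finite subcategory of $\cm$.

\begin{proposition}\label{triples}
Let $\cp=\add\cp$ be a functorially finite presilting subcategory of $\ct$ contained in $\cm[-a]*\cdots*\cm[a]$. Then {\rm(R1)}, {\rm(R2)} and {\rm(R3)} hold. If $\cp\subset\cm$, then {\rm(T)} holds.
\end{proposition}

\begin{proof}
The vanishing in (R1) follows from $\ct=\thick\cm$, and (R2) follows from the duality. The two t-structures of Section \ref{cy} give morphisms $X'\to X\to X''$ with cones in $\ct^\fd$, where $X'\in\cm[<\!a]^\perp$ and $X''\in{}^\perp\cm[>\!-a]$. This proves (R3). If $\cp\subset\cm$, then $X\to\sigma^{>0}X$, formed in the first t-structure, is a $\cp$-truncation.
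\end{proof}

\begin{corollary}\label{consequences}
Let $P\in\ct$ be a presilting object and $\cp=\add P$.
\begin{itemize}
\item[(a)] If $F$ is an equivalence, then the classes of the non-isomorphic indecomposable summands of $P$ are linearly independent in $K_0(\ct)$.
\item[(b)] If $\pi P$ is $d$-cluster-tilting, then $P$ is silting.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Let $P_1,\dots,P_r$ be these summands. Choose $P'\to P_i$ in $\cp$ which induces a projective presentation of the simple top of $\HP^0(P_i)$, and let $X_i$ be its cone. By Theorem \ref{criterion}(c), there is a $\cp$-truncation $X_i[-1]\to W_i$. Then $\HP^1(W_i)$ is this simple module, and $\HP^m(W_i)=0$ for $m\ne1$. Put
\[
\chi_i(X):=\sum_m(-1)^m\dim\Hom_\ct(X,W_i[m]).
\]
The sum is finite, by $\ct=\thick\cm$ and the duality. So $\chi_i$ is a homomorphism $K_0(\ct)\to\Z$, and $\chi_i(P_j)\ne0$ exactly when $i=j$.

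(b) We have $\cc_\cp=0$. The subcategories $\cs$ and $\cv$ are mutually orthogonal, so the sums $S\oplus V$ with $S\in\cs$ and $V\in\cv$ form a triangulated subcategory. It contains $\cz$ by Theorem \ref{criterion}(a), and hence equals $\ct$ by Theorem \ref{IY}(a),(b). If $S\oplus V\in\cm$, then $D\End_\ct(V)\simeq\Hom_\ct(V,V[d+1])=0$. Thus $\cm\subset\cs$.
\end{proof}

\section{Reduction of Calabi--Yau dg algebras}

The goal of this section is Theorem \ref{A}. We enlarge $\per\Gamma$ so that $\cp$-truncations exist while the cluster category stays the same.

Let $\Gamma$ be a $(d+1)$-Calabi--Yau dg algebra, $\ct=\per\Gamma$ and $\cc=\cc(\Gamma)$. Let $P\in\ct$ be presilting, and put $\cp=\add P$.

\subsection{The dg quotient}
Let $\cn\subset\DD(\Gamma)$ consist of the $X$ with $\HP^i(X)=0$ for all $i$. Since $P$ is compact, the inclusion of $\cn$ has a left adjoint $L$. The unit $X\to LX$ is characterized by having its target in $\cn$ and its cone in the localizing subcategory generated by $P$. The \emph{dg quotient} of $\Gamma$ by $P$ is
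\[
B:=\REnd_\Gamma(L\Gamma).
\]
It may have cohomology in positive degrees. The object $L\Gamma$ is a compact generator of $\cn$, so $\RHom_\Gamma(L\Gamma,-)$ is an equivalence $\cn\to\DD(B)$. This equivalence preserves cohomology, and we treat it as an identification. In particular,
\[
\DD_\fd(B)=\cu^\fd,\qquad\DD^+_\lf(B)=\cn\cap\DD^+_\lf(\Gamma).
\]

\begin{theorem}\label{dg}
We have $B\in\DD_\lf(B)$, and $L$ induces an equivalence $\cu\simeq\per B$. There is a triangle equivalence
\[
\cc^+(B)\simeq\cc_\cp
\]
whose composite with the natural functor $\per B/\DD_\fd(B)\to\cc^+(B)$ is $F$. Moreover, each object of $\cc_\cp$ is a summand of an object in the image of $F$.
\end{theorem}

The case $P=0$ gives the equivalence $\cc^+(\Gamma)\simeq\cc(\Gamma)$ mentioned in the introduction.

\subsection{An enlargement of the perfect derived category}
We put
\begin{align*}
\wt\ct&:=\{X\in\DD_\lf(\Gamma)\mid\sigma^{\le n}X\in\ct\text{ for all }n,\ \HP^i(X)=0\text{ for }i\gg0\},\\
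\wt\cd&:=\wt\ct\cap\DD^+_\lf(\Gamma).
\end{align*}
Since $\DD_\fd(\Gamma)\subset\ct$, the condition $\sigma^{\le n}X\in\ct$ holds for all $n$ once it holds for one. In particular, $\ct\subset\wt\ct$ and
\begin{equation}\label{V}
\wt\cd\cap\cs^\perp=\DD^+_\lf(B).
\end{equation}
If $f$ is a morphism in $\wt\ct$, then the cone of $\sigma^{\le0}f$ is perfect. It maps to the cone of $f$ by a morphism which is invertible on $H^{<0}$. Hence $\wt\ct$ is triangulated.

\begin{lemma}\label{bounds}
Let $X\in\wt\ct$ and $Y\in\ct$. For $n\gg0$, we have $\Hom(X,\DD^{\le-n})=0$ and
\[
\Hom(Y,X)\simeq\Hom(Y,\sigma^{\le n}X),\qquad\Hom(X,Y)\simeq\Hom(\sigma^{\le n}X,Y).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{gldim}
\Hom(W,\DD^{\le m-d-3})=0\quad\text{for }W\in\DD_\lf(\Gamma)\cap\DD^{\ge m}.
\end{equation}
If $W\in\DD_\fd(\Gamma)$, then $\Hom(W,\Gamma[j])\simeq DH^{d+1-j}(W)=0$ for $j>d+1-m$. By \cite[Proposition 2.8]{IY}, the object $W$ lies in the extension closure of the $\add\Gamma[j]$ with $j\le d+1-m$. Thus $\Hom(W,\DD^{\le m-d-2})=0$. In general, $W$ is the homotopy colimit of the objects $\sigma^{\le n}W\in\DD_\fd(\Gamma)$, and \eqref{gldim} follows from the Milnor sequence.

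Now use the triangles $\sigma^{\le n}X\to X\to\sigma^{>n}X\to(\sigma^{\le n}X)[1]$. The first assertion follows from \eqref{gldim} for $\sigma^{>0}X$ and the perfectness of $\sigma^{\le0}X$. The second follows from the perfectness of $Y$. The third follows from \eqref{gldim}, since $Y$ is bounded above.
\end{proof}

\begin{proposition}\label{enlarge}
The natural functor $\cc\to\wt\ct/\wt\cd$ is an equivalence. The triple $(\wt\ct,\wt\cd,\cp)$ satisfies {\rm(R1)}, {\rm(R2)}, {\rm(R3)} and {\rm(T)}.
\end{proposition}

\begin{proof}
A morphism from an object of $\ct$ to $W\in\wt\cd$ factors through some $\sigma^{\le n}W\in\DD_\fd(\Gamma)$. Hence the functor is fully faithful. It is dense because $\sigma^{\le0}X\to X$ has cone in $\wt\cd$.

(R1) By Lemma \ref{bounds}, the spaces $\Hom(P,X)$ and $\Hom(X,P)$ are finite-dimensional for $X\in\wt\ct$, and $\KP^i(X)=0$ for $i\gg0$. The other vanishing is part of the definition of $\wt\ct$.

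(R2) For $W\in\wt\cd$, Lemma \ref{bounds} and the duality for $\sigma^{\le n}W$ give $\KP^{d+1-i}(W)\simeq D\HP^i(W)$.

(R3) Let $X\in\wt\ct$ and $n\gg0$. We can take $X'=\sigma^{\le-n}X$. Since $\HP^{\le d}(\sigma^{>n}X)=0$, condition (R2) gives $\KP^{>0}(\sigma^{>n}X)=0$. By Proposition \ref{triples}, there is a morphism $W\to\sigma^{\le n}X$ with $W\in\DD_\fd(\Gamma)$ whose cone $X_1$ satisfies $\KP^{>0}(X_1)=0$. The cone $X''$ of $W\to X$ lies in $X_1*\sigma^{>n}X$, so $\KP^{>0}(X'')=0$.

(T) Let $E=\REnd_\Gamma(P)$. Then $H^{>0}E=0$ and $E\in\DD_\lf(E)$. The functor
\[
\Phi:=\RHom_\Gamma(P,-)\colon\DD(\Gamma)\to\DD(E)
\]
preserves coproducts and has a fully faithful left adjoint. So it has a fully faithful right adjoint $\Psi$. For $X\in\wt\ct$, the module $V:=\sigma^{>0}\Phi X$ lies in $\DD_\fd(E)$. We have
\[
H^i(\Psi V)\simeq\Hom_{\DD(E)}(\Phi\Gamma,V[i]).
\]
Here $\Phi\Gamma\in\DD_\lf(E)$ is bounded above, so these spaces vanish for $i\ll0$. They are finite-dimensional, as one sees by approximating $\Phi\Gamma$ by perfect modules. Since $\Phi\Psi V\simeq V$, it follows that $\Psi V\in\wt\cd$. The morphism $X\to\Psi V$ adjoint to $\Phi X\to V$ is a $\cp$-truncation.
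\end{proof}

\subsection{Proof of Theorem \ref{dg}}
Let $\wt\cz\subset\wt\ct$ be defined by the vanishing of $\HP^{>0}$ and $\KP^{>0}$. By Theorem \ref{IY}, we have $\wt\cz/[\cp]\simeq\wt\ct/\cs$.

\begin{lemma}\label{embed}
The functor $L$ induces a fully faithful triangle functor $\wt\ct/\cs\to\DD_\lf(B)$.
\end{lemma}

\begin{proof}
Let $X,Y\in\wt\cz$. Starting with $Y_0=Y$, form triangles
\[
P_n[n]\to Y_n\to Y_{n+1}\to P_n[n+1]
\]
whose first morphisms are right $\cp[n]$-approximations. By induction, $\HP^{>-n}(Y_n)=0$. So the homotopy colimit of the $Y_n$ lies in $\cn$, and it is $LY$. If $P\in\DD^{\le a}$, then the cone of $Y_n\to LY$ lies in $\DD^{\le a-n-1}$. Thus $LY\in\DD_\lf(B)$, and Lemma \ref{bounds} gives $\Hom(X,Y_n)\simeq\Hom(X,LY)$ for $n\gg0$. On the other hand, $\KP^{>0}(X)=0$ gives
\[
\Hom_{\wt\cz/[\cp]}(X,Y)\simeq\Hom(X,Y_1)\simeq\Hom(X,Y_2)\simeq\cdots.
\]
Since $\Hom(X,LY)\simeq\Hom(LX,LY)$, the lemma follows.
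\end{proof}

\begin{proof}[Proof of Theorem \ref{dg}]
By Lemma \ref{embed}, we have $B\in\DD_\lf(B)$, and $L$ embeds $\cu$ into $\per B$. The image contains $B$. It is thick, since $\cu\simeq\cz/[\cp]$ is Krull--Schmidt. Thus $\cu\simeq\per B$.

Put $\wt\cv:=\DD^+_\lf(B)$. By Proposition \ref{enlarge}, \eqref{V} and Theorem \ref{criterion}(c), we have a triangle equivalence
\[
\wt F\colon(\wt\ct/\cs)/\wt\cv\xrightarrow{\ \simeq\ }\cc_\cp.
\]
It is compatible with $F$ by construction. The image of the embedding in Lemma \ref{embed} contains $\wt\cv$. Hence the source of $\wt F$ is equivalent to a full triangulated subcategory $\mathcal I$ of $\DD_\lf(B)/\wt\cv$, and $B\in\mathcal I$. As $\cc_\cp$ is Krull--Schmidt, $\mathcal I$ is thick. So it contains $\cc^+(B)$.

Conversely, let $X\in\wt\cz$. For $n\gg0$, we have $\HP^{\le0}(\sigma^{>n}X)=0$. By Lemma \ref{vanishing}, the morphism $X\to\sigma^{>n}X$ factors through $\wt\cv$. Therefore $LX$ is a summand in $\mathcal I$ of the perfect $B$-module $L\sigma^{\le n}X$. This proves $\mathcal I=\cc^+(B)$, and also the last assertion.
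\end{proof}

\section{Presilting objects without silting complements}

In this section we prove Theorem \ref{C}. The examples are Calabi--Yau completions of finite-dimensional algebras.

\subsection{Calabi--Yau completions}\label{completion}
Let $A$ be a finite-dimensional algebra of finite projective dimension $g$ as a bimodule. Let $Q$ be a presilting complex of finitely generated projective $A$-modules in degrees $[-c,0]$, and assume $d>g+c$. Represent $\RHom_{A^e}(A,A^e)[d]$ by a bounded complex $\theta$ of finitely generated projective bimodules in degrees $\le g-d$. The tensor algebra
\[
\Gamma:=\bigoplus_{w\ge0}\theta^{\otimes_Aw}
\]
is a $(d+1)$-Calabi--Yau dg algebra \cite[Theorem 4.8]{Ke}, with $H^0\Gamma=A$. We call $w$ the \emph{weight}. The dg endomorphism algebra of $P:=Q\otimes_A\Gamma$ is
\[
E=\bigoplus_{w\ge0}E_w,\qquad E_w=\Hom^\bullet_A(Q,Q\otimes_A\theta^{\otimes_Aw}).
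\]
For $w>0$, the complex $E_w$ lies in negative degrees. Thus $P$ is presilting and $\End(P)=\End(Q)$. In particular, $|P|=|Q|$ and $|\Gamma|=|A|$.

\begin{proposition}\label{exceptional}
Assume that $\DD_\fd(E_0)=\per E_0$. This holds, for instance, if the summands of $Q$ form an exceptional sequence. Then $F\colon\cu/\cu^\fd\to\cc(\Gamma)_{\add P}$ is an equivalence.
\end{proposition}

\begin{proof}
We verify (T). Let $\Phi=\RHom_\Gamma(P,-)$. Let $V$ be a simple $H^0E$-module, regarded as a weight-graded dg $E$-module of weight $0$. Put $N:=V\otimes^{\mathbf L}_EP$. This is a weight-graded dg $\Gamma$-module with $\Phi N\simeq V$.

We claim that each weight component $N_w$ has finite-dimensional total cohomology. Suppose that a weight-graded dg $E$-module $V'$ has weights $\ge w$ and all components in $\DD_\fd(E_0)$. Then $V'_w\otimes^{\mathbf L}_{E_0}E\to V'$ has perfect source. Its cone has weights $>w$ and all components in $\DD_\fd(E_0)$. By iteration, $V$ agrees with a perfect graded module up to any given weight. Tensoring with $P$ proves the claim.

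Approximating $V$ by perfect modules as in Section \ref{notation} shows that $N$ is bounded above and lies in $\DD_\lf(\Gamma)$. So for each $r$, the submodule $N_{>w}$ lies in $\DD^{\le-r}$ once $w$ is large. Consequently, each morphism from a shift of $N$ to an object of $\DD_\fd(\Gamma)$ factors through the same shift of $N/N_{>w}\in\DD_\fd(\Gamma)$, for $w\gg0$. Since $\Phi=\Hom_A^\bullet(Q,-)$ is computed weight by weight, we have $\Phi(N/N_{>w})\simeq V$.

Now let $X\in\per\Gamma$. For $r\gg0$, the morphism $X\to W:=\sigma^{>-r}X$ is invertible on $\HP^{>0}$. Suppose that $\HP^{\le0}(W)\ne0$. Take the least $m$ with $H^m\Phi W\ne0$, and a simple submodule $V$ of $H^m\Phi W$. The resulting morphism $V[-m]\to\Phi W$ is adjoint to a morphism $N[-m]\to W$. This factors through some $(N/N_{>w})[-m]\to W$. Replacing $W$ by the cone of the latter preserves $\HP^{>0}(W)$ and lowers the finite total dimension of $H^{\le0}\Phi W$. After finitely many steps, we reach a $\cp$-truncation of $X$.
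\end{proof}

\begin{example}\label{phantom}
Let $k=\mathbb C$. The blow-up of $\mathbb P^2$ at ten general points has Grothendieck group of rank $13$. Krah \cite{Kr} found on it an exceptional sequence of length $13$ which is not full. By \cite{HP}, its derived category is $\per A$ for a finite-dimensional algebra $A$ of finite global dimension. The sum $Q$ of suitable shifts of the members of the sequence is presilting and has $|Q|=|A|$, but is not silting; compare \cite{Ka}.

For $d\gg0$, Proposition \ref{exceptional} shows that $F$ is an equivalence for $P=Q\otimes_A\Gamma$. Every silting object of $\per\Gamma$ has $|\Gamma|=|P|$ indecomposable summands up to isomorphism \cite[Theorem 2.27]{AI}. So if $P$ were a summand of one, it would itself be silting. Then $Q=P\otimes^{\mathbf L}_\Gamma A$ would generate $\per A$, which it does not.
\end{example}

\subsection{Presilting complexes with many summands}

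\begin{theorem}\label{many}
Let $k$ be any field and $n\ge2$. There are a bound quiver algebra $A$, with an acyclic quiver on $27$ vertices, and a presilting object $Q\in\per A$ with $|Q|\ge n$.
\end{theorem}

We start from a complex with $n$ summands whose positive self-extensions lie in degree $2$. We then cancel these extensions by gluing two copies of the complex along a bimodule. Gluing in order to prescribe morphism spaces is an idea from \cite{Or,E2}. The device of viewing complexes as modules is also used in \cite{ChT}.

Let $R$ be the bound quiver algebra with three indecomposable projectives $R_0,R_1,R_2$, arrows $a_i\colon R_0\to R_1$ and $b_i\colon R_1\to R_2$ for $1\le i\le n$, and relations $b_ia_i=0$. Consider the complexes in degrees $-2,-1,0$
\[
X_i:=(R_0\xrightarrow{a_i}R_1\xrightarrow{b_i}R_2),\qquad X:=\bigoplus_{i=1}^nX_i.
\]
In the rest of this section, $E=\bigoplus_mE^m$ denotes the graded algebra with $E^m=\Hom(X,X[m])$, and $e_i\in E^0$ is the projection onto $X_i$.

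\begin{lemma}\label{ext}
We have $E^0=\bigoplus_ike_i$, and $E^m=0$ for $m\ne0,2$.
\end{lemma}

\begin{proof}
The complex $\Hom^\bullet_R(X_i,X_j)$ lies in degrees $0,1,2$. Its differentials are
\[
(c_0,c_1,c_2)\mapsto(c_0a_j-c_1a_i,\ c_1b_j-c_2b_i),\qquad(a,b)\mapsto b_ja+ba_i,
\]
where $(c_0,c_1,c_2)\in k^3$. The paths $b_la_m$ with $l\ne m$ are linearly independent. So the kernel of the second map is spanned by $(a_j,0)$, $(0,b_i)$ and $(a_i,-b_j)$, and it equals the image of the first. The first map has a one-dimensional kernel if $i=j$, and is injective otherwise.
\end{proof}

For a bounded complex $N$ of finite-dimensional $R$-bimodules, put
\[
G^m(N):=\Hom_{\DD(R)}(X,X\otimes_RN[m]).
\]
These spaces form a graded $E$-bimodule $G(N)$.

\begin{lemma}\label{bimodule}
There are a complex $N$ in degrees $[-2,5]$ and an element $\phi\in G^0(N)$ commuting with all $e_i$, such that
\begin{itemize}
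\item[(i)] the map $E^2\oplus E^2\to G^2(N)$, $(f,f')\mapsto f\phi+\phi f'$, is injective;
\item[(ii)] $G^l(N)=E^l\phi+\phi E^l$ for all $l\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X^\vee=\Hom_R(X,R)$. Let $S$ and $S'$ be the simple right and left modules at the vertex of $R_2$. We begin with
\[
N=(X^\vee\otimes_kS)\oplus(S'\otimes_kX),
\]
which lies in degrees $[-2,2]$. Regarding $E^0$ as a quotient of $E$, we have
\[
G(N)\simeq(E\otimes_kE^0)\oplus(E^0\otimes_kE).
\]
The element $\phi=\sum_i(e_i\otimes e_i,\,e_i\otimes e_i)$ commutes with all $e_i$ and satisfies (i). It also satisfies (ii) for $l\ge3$.

Let $m\in\{2,1,0\}$, and suppose that $(N,\phi)$ has these properties with (ii) valid for $l>m$. We modify it so that (ii) holds for $l\ge m$. Put $J^l:=E^l\phi+\phi E^l$.

Let $Y:=X^\vee\otimes_kX$, a complex of projective bimodules in degrees $[-2,2]$. Then $G^l(-)\simeq\Hom_{\DD(R^e)}(Y,-[l])$. The graded endomorphism algebra of $Y$ is $E^e=E^{\rm op}\otimes_kE$. It lies in degrees $0,2,4$, and its degree $0$ part is semisimple. Let $\nu Y$ be the image of $Y$ under the Nakayama functor of $R^e$. Serre duality gives
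\[
\Hom_{\DD(R^e)}(N,\nu Y[-m])\simeq DG^m(N),\qquad G(\nu Y)\simeq D(E^e).
\]
By semisimplicity, there are $I\in\add\nu Y$ and $\psi\colon N\to I[-m]$ such that $G^m(\psi)$ is surjective with kernel $J^m$. The second isomorphism shows that $G^l(I)=0$ for $l>0$ and for $l=-1$. It also shows that an element of $G^{-m}(I)$ is zero if it is annihilated by the degree $m$ part of $E^e$. That part sends $\phi$ into $J^m$. Hence $G^0(\psi)(\phi)=0$.

Let $N'$ be the cocone of $\psi$, and lift $\phi$ to $\phi'\in G^0(N')$. Replacing $\phi'$ by $\sum_ie_i\phi'e_i$, we may assume that it commutes with all $e_i$. By the long exact sequence and the vanishing just noted, $G^l(N')\to G^l(N)$ is injective with image $J^l$ for every $l\ge m$. So $(N',\phi')$ satisfies (i), and it satisfies (ii) for $l\ge m$.

Finally, $I$ is a complex of injective bimodules in degrees $[-2,2]$. Thus $\psi$ is represented by a chain map, and the new terms of $N'$ lie in degrees $[m-1,m+3]\subset[-2,5]$.
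\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $\Xi$ be the algebra whose modules are the complexes of vector spaces in degrees $[-2,5]$. It is given by a linearly oriented quiver on $8$ vertices, modulo all paths of length two. Let $\epsilon_m$ be the idempotent for degree $m$. Consider the complex
\[
K:=(\epsilon_5\Xi\to\epsilon_4\Xi\to\cdots\to\epsilon_{-2}\Xi),
\]
with $\epsilon_m\Xi$ in degree $-m$. It is a shifted projective resolution of a simple module, so $\REnd_\Xi(K)\simeq k$. For a $\Xi$-module $V$, the complex $\Hom^\bullet_\Xi(K,V)$ is naturally isomorphic to $V$ viewed as a complex.

Put $R':=R\otimes_k\Xi$. The complex $N$ of Lemma \ref{bimodule} is the same thing as an ordinary $(R,R')$-bimodule $\wt N$. Let
\[
A:=\begin{pmatrix}R&\wt N\\0&R'\end{pmatrix}.
\]
Its quiver is acyclic, with $3+3\cdot8=27$ vertices. Let $X',X''\in\per A$ be induced from $X\otimes_kK\in\per R'$ and from $X\in\per R$, respectively. Both have graded endomorphism algebra $E$. For all $m$, we have $\Hom(X'',X'[m])=0$ and
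\[
\Hom(X',X''[m])\simeq H^m\Hom^\bullet_{R'}(X\otimes_kK,X\otimes_R\wt N)\simeq G^m(N),
\]
compatibly with the two actions of $E$. Define $Q$ by a triangle
\[
X'\xrightarrow{\ \phi\ }X''\to Q\to X'[1].
\]
Then $\Hom(X'',Q[m])\simeq E^m$. By (i) and Lemma \ref{ext}, we also have $\Hom(X',Q[m])\simeq G^m(N)/\phi E^m$ for $m\ge0$. In the long exact sequence obtained by applying $\Hom(-,Q)$, the maps induced by $\phi$ are therefore
\[
E^m\to G^m(N)/\phi E^m,\qquad f\mapsto f\phi.
\]
By (i) and (ii), they are bijective for $m\ge1$, and the target is zero for $m=0$. Hence $\Hom(Q,Q[m])=0$ for $m\ge1$, and $\End(Q)\to E^0=k^n$ is surjective. The latter map sends an endomorphism of $Q$ to its unique lift to $X''$, so it is an algebra homomorphism. Thus $|Q|\ge n$.
\end{proof}

\begin{corollary}\label{fails}
Over any field and for all $d\gg0$, there are a $(d+1)$-Calabi--Yau dg algebra $\Gamma$ and a presilting object $P\in\per\Gamma$ for which $F$ is not an equivalence.
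\end{corollary}

\begin{proof}
Apply Section \ref{completion} to the pair $(A,Q)$ of Theorem \ref{many} with $n=28$. Then $|P|\ge28$, whereas $K_0(\per\Gamma)\simeq\Z^{27}$ by \cite[Theorem 2.27]{AI}. Now use Corollary \ref{consequences}(a).
\end{proof}

\section{The liftability conjecture of Hanihara and Iyama}

In this section we construct a cluster-tilting object which has no presilting lift. The example adapts the exotic endotrivial modules of the dihedral group of order $8$; see \cite{CTh}. Stable autoequivalences of local symmetric algebras which do not lift to the derived category were studied by Dugas \cite{Du}. We transport this phenomenon to cluster categories by Koszul duality.

Let $q\in k$ satisfy $q^2=-1$; characteristic $2$ is allowed. Let $d=4s+3$ with $s\ge1$. Consider the dg algebra with zero differential
\[
\Lambda:=k\langle x,y\rangle/(x^2,\ y^2,\ xyxy-yxyx),\qquad\deg x=2,\quad\deg y=2s.
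\]
It has dimension $8$, and its socle is spanned by $xyxy$, which has degree $d+1$. The coefficient of $xyxy$ is a nondegenerate symmetric trace. As all degrees are even, this gives an isomorphism $\Lambda\simeq D\Lambda[-d-1]$ of dg bimodules. Put $\Gamma:=\REnd_\Lambda(k)$.

\begin{theorem}\label{nonlift}
The dg algebra $\Gamma$ is $(d+1)$-Calabi--Yau, with $H^0\Gamma=k$. Its cluster category has a $d$-cluster-tilting object which is not the image of a presilting object of $\per\Gamma$. In particular, $\Gamma$ is not liftable.
\end{theorem}

The first step is standard Koszul duality; compare \cite{HR}.

\begin{lemma}\label{koszul}
The dg algebra $\Gamma$ is $(d+1)$-Calabi--Yau, with $H^0\Gamma=k$. There is a triangle equivalence $\thick_{\DD(\Lambda)}(k)/\per\Lambda\simeq\cc(\Gamma)$ which sends $k$ to $\Gamma$.
\end{lemma}

\begin{proof}
The dual of the bar construction of $\Lambda$ is a model for $\Gamma$. For degree reasons, it is the cobar construction of the coalgebra $D\Lambda$. This is a free graded algebra on seven generators of degrees $\le-1$. So $H^{>0}\Gamma=0$ and $H^0\Gamma=k$.

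For a finite-dimensional graded $\Lambda$-bimodule $M$, the twisted tensor product $\Gamma\otimes_\tau M\otimes_\tau\Gamma$ is a finitely generated semifree $\Gamma$-bimodule. Its $\Gamma^e$-dual is $\Gamma\otimes_\tau DM\otimes_\tau\Gamma$. For $M=D\Lambda$, we get the standard bimodule resolution of the cobar construction. Thus $\Gamma$ is smooth, and
\[
\RHom_{\Gamma^e}(\Gamma,\Gamma^e)\simeq\Gamma\otimes_\tau\Lambda\otimes_\tau\Gamma\simeq\Gamma[-d-1].
\]
The equivalence $\RHom_\Lambda(k,-)\colon\thick(k)\to\per\Gamma$ sends $\Lambda\simeq D\Lambda[-d-1]$ to a module with one-dimensional cohomology. This is a shift of the unique simple $H^0\Gamma$-module, which generates $\DD_\fd(\Gamma)$. So $\per\Lambda$ corresponds to $\DD_\fd(\Gamma)$.
\end{proof}

We identify $\cc(\Gamma)$ with $\thick(k)/\per\Lambda$. Let
\[
N:=\Lambda/(y\Lambda+xyx\Lambda),\qquad N':=\Lambda/(x\Lambda+yxy\Lambda).
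\]
These graded modules have bases $1,x,xy$ and $1,y,yx$.

\begin{lemma}\label{auto}
There is a triangle autoequivalence of $\cc(\Gamma)$ which sends $k$ to $N$.
\end{lemma}

\begin{proof}
We use the fact that $\Lambda$ is a Nichols algebra of type $A_2$ at $-1$ (see \cite{AD}), and verify what we need. Let $\mathsf H$ be the skew group algebra obtained from $\Lambda$ by adjoining commuting invertible elements $g,h$ of degree $0$, with
\[
gx=-xg,\qquad gy=qyg,\qquad hx=qxh,\qquad hy=-yh.
\]
We claim that
\[
\Delta g=g\otimes g,\quad\Delta h=h\otimes h,\quad\Delta x=x\otimes g+1\otimes x,\quad\Delta y=y\otimes h+1\otimes y
\]
defines an algebra homomorphism $\mathsf H\to\mathsf H\otimes\mathsf H$. Only the quartic relation needs comment. Given $x^2=y^2=0$, it reads $z^2=0$ for $z=xy-qyx$. We have
\[
\Delta x\,\Delta y-q\,\Delta y\,\Delta x=z\otimes gh+1\otimes z+2\,y\otimes xh.
\]
Each summand squares to zero. They anticommute pairwise, because $zy=-qyz$, $xz=-qzx$ and $q^2=-1$. This proves the claim. Clearly $\Delta$ is coassociative, and $\Delta(\Lambda)\subset\Lambda\otimes\mathsf H$.

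Let $Y$ be a finite-dimensional evenly graded $\mathsf H$-module on which $g$ and $h$ act diagonally. Via $\Delta$, it defines a triangle endofunctor $-\otimes_kY$ of $\DD(\Lambda)$. This sends $k$ to $Y$, so it preserves $\thick(k)$. If $\dim Y=1$, the functor is a shift composed with the twist by an automorphism of $\Lambda$. It is then an autoequivalence of $\thick(k)$ and of $\per\Lambda$. In general, $Y$ is filtered by one-dimensional modules. So $-\otimes_kY$ preserves $\per\Lambda$ and acts on $\cc(\Gamma)$. If $Y$ is free over $\Lambda$, it acts by zero, since it kills $k$.

We make $N$ and $N'$ into $\mathsf H$-modules by letting $g$ and $h$ fix the generators $1$. Consider $v=1\otimes1\in N\otimes_kN'$. In the expansion of $v\cdot xyxy$, a nonzero term must apply the subword $xy$ to $N$ and the complementary subword $yx$ to $N'$. There is exactly one such term, the one applying the two middle letters to $N'$, and it is nonzero. Hence $v\Lambda$ is free of rank one. It is an $\mathsf H$-submodule, and the quotient $(N\otimes_kN')/v\Lambda$ has dimension $9-8=1$.

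It follows that $-\otimes_kN\otimes_kN'$ is an autoequivalence of $\cc(\Gamma)$. Interchanging $(x,g)$ with $(y,h)$ shows the same for $-\otimes_kN'\otimes_kN$. Thus $-\otimes_kN$ is an autoequivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlift}]
By Lemma \ref{koszul}, the module $k$ is an indecomposable $d$-cluster-tilting object of $\cc(\Gamma)$. By Lemma \ref{auto}, so is $N$. Suppose that $\add N=\add\pi P$ for a presilting object $P$. Then $P$ is silting by Corollary \ref{consequences}(b). Since $\Gamma$ is an indecomposable silting object, \cite[Theorem 2.26]{AI} gives $\add P=\add\Gamma[i]$ for some $i$. Hence $N\simeq k[i]$ in $\cc(\Gamma)$.

The Euler characteristic of cohomology is additive on triangles in $\thick(k)$. It takes values in $8\Z$ on $\per\Lambda$, since every object of $\per\Lambda\simeq\DD_\fd(\Gamma)$ is an iterated extension of shifts of $\Lambda$. So it induces a homomorphism $K_0(\cc(\Gamma))\to\Z/8\Z$. This sends $N$ to $3$ and $k[i]$ to $\pm1$, a contradiction.
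\end{proof}

\end{document}
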